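\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{parag}[thm]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\car}{\mathrm{cart}}
\newcommand{\tri}{\triangleright}
\newcommand{\da}{\mathbin{\downarrow}}
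\newcommand{\CF}{\cC^{/F}}
\DeclareMathOperator{\Map}{Map}

\title{Higher limits are centers of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18D30, 18A30}

\begin{document}

\begin{abstract}
We prove that a cone in an \((\infty,n)\)-category, for any \(n\leq\omega\), is a (weighted or partially lax) limit cone if and only if it is the center of a contraction of the category of cones compatible with the cartesian cells. Such a contraction is then unique up to a contractible choice. We also give an equivalent condition that is checked one cell at a time, and that for finite \(n\) only asks for the existence of certain cartesian cells. The case of \(2\)-categories is a theorem of Gagna, Harpaz and Lanari. The same conditions characterize the final objects of an arbitrary marked \((\infty,\omega)\)-category, once its marking is saturated.
\end{abstract}

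\maketitle
\tableofcontents

\section*{Introduction}

A limit in an ordinary category is a terminal cone. For \(2\)-categories this description fails, as clingman and Moser showed in~\cite{cM}, and two remedies have been found. The first is to organize the cones into a double category. It was extended to \((\infty,n)\)-categories by Moser, Rasekh and Rovelli~\cite{MRR1,MRR2} and to enriched categories by Moser, Sarazola and Verdugo~\cite{MSV}.

The second is to keep the \(2\)-category of cones and to revise the notion of terminal object. Gagna, Harpaz and Lanari proved in~\cite[Theorem~4.10]{GHL} that a cone is a bilimit exactly when it is the center of a \emph{limiting contraction}. This is a lax transformation from the identity of the \(2\)-category of cones to a constant functor, which is the identity at the center, has cartesian components, and is invertible on cartesian edges. Related notions of terminality appear in the work of Descotte, Dubuc and Szyld~\cite{DDS} and of Johnson and Yau~\cite{JY}, and Capucci and Myers~\cite{CM} obtained a version for enhanced \(2\)-categories. Here we prove the theorem for \((\infty,n)\)-categories, for every \(n\leq\omega\), with no assumption on the category, the diagram or the weight.

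\subsection*{Motivations}

Contractions make sense in every dimension: Ara and Maltsiniotis~\cite{AM} introduced them for strict \(\omega\)-categories. In the homotopy coherent setting, however, the theory has been developed in terms of final functors. For \((\infty,2)\)-categories, a cone is a limit if and only if its inclusion in the category of cones is final~\cite[Proposition~5.4.6]{GHLfib}, and criteria for finality are given in~\cite{AS,AHM}. Loubaton~\cite{Lou} built the theory of lax limits and final functors for \((\infty,\omega)\)-categories, and Gepner and Heine~\cite{GHcolim} proved a version of Quillen's Theorem~A which detects finality by comparing localizations of lax slices.

The link between limits and final inclusions belongs to that theory, and we make no claim of novelty for it. What has been missing beyond dimension two, as far as we know, is a description of a final object in terms of the cells of the category that contains it, with no localization to compute and no test diagrams to consider. We supply such a description.

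The \(2\)-dimensional argument does not carry over as it stands. It verifies the equations of a strict contraction, and it benefits from the uniqueness of terminal objects in hom-categories. Already in dimension three, a limit need not be the center of a strict contraction, and an object can be the center of inequivalent contractions.

\subsection*{Technical summary}

Let \((\D,M)\) be a marked \((\infty,\omega)\)-category and \(c\) an object. A \emph{flag} at \(c\) consists of an object \(a_0\) and of successive pairs of parallel cells
\[
a_1,t_1\colon a_0\to c=t_0,\qquad a_2,t_2\colon a_1\to t_1,\qquad\dots,\qquad a_k,t_k\colon a_{k-1}\to t_{k-1},
\]
where \(t_1,\dots,t_k\) are marked and the \(a_i\) are arbitrary. A \emph{filler} is a marked cell \(a_k\to t_k\). We call \(c\) \emph{locally \(M\)-final} if every flag has a filler, unique up to equivalence. This is a marked refinement of the quasi-terminal objects of~\cite{AM}. An \emph{\(M\)-contraction} with center \(c\) is, by contrast, a coherent structure. It is a section of the lax slice \(\D_{/c}\to\D\) whose components are all marked, and are invertible at \(c\) and at the marked cells. We show that \(c\) is locally \(M\)-final if and only if it is the center of an \(M\)-contraction, and that these contractions then form a contractible space (Theorem~\ref{thm:contraction}).

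Our main result, Theorem~\ref{thm:main}, concerns the \((\infty,\omega)\)-category \(\CF\) of cones over a diagram, marked by its cartesian cells. It says that a cone is a limit if and only if it is locally final, if and only if it is the center of a limiting contraction, if and only if its inclusion is final. For \((\infty,n)\)-categories with \(n\) finite, uniqueness of fillers is automatic: \emph{a cone is a limit if and only if every flag at it has a cartesian filler}.

For a general marking, finality is compared with contractions in~\cite{GHL} only when every object has a marked edge to \(c\). Theorem~\ref{thm:final} removes this hypothesis, in all dimensions: the inclusion of \(c\) is final if and only if \(c\) is locally final for the saturation of the marking.

Examples show that these statements are sharp. No length of flags can be left out, uniqueness of fillers is needed for \(n=\omega\), the marking cannot be forgotten, and the saturation cannot be omitted.

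\subsection*{Structure of the article}

Section~\ref{sec:prelim} sets up slices, limits and fibrations. Apart from the basic formalism of higher categories, the only result we import is Loubaton's formula for the cone on a suspension. Section~\ref{sec:local} compares flags with contractions. Section~\ref{sec:slice} studies slice fibrations and characterizes representable fibrations and final objects. Section~\ref{sec:limits} contains the main theorem and the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and notations}

\begin{parag}\label{par:basic}
Unless the word \emph{strict} is used, an \emph{\(\omega\)-category} is an \((\infty,\omega)\)-category in the sense of~\cite{Lou}: a presheaf of spaces on Joyal's category \(\Theta\) satisfying the Segal and completeness conditions. These form a presentable \((\infty,1)\)-category \(\Cat_\omega\), in which all our constructions take place. We fix a universe in which the categories under discussion are small.

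We write \(\Di_k\) for the free \(k\)-cell, \(\partial\Di_k\) for its boundary, \(\cC_k=\Map(\Di_k,\cC)\) for the space of \(k\)-cells of \(\cC\), and \(\ast_i\) for composition along \(i\)-cells. By completeness, a \(k\)-cell is invertible if and only if its component in \(\cC_k\) contains an identity. From now on an \emph{\(n\)-category} is an \((\infty,n)\)-category, that is, an \(\omega\)-category whose cells of dimension \(>n\) are invertible. We use the following standard facts freely (see~\cite{GHa,Lou}).
\begin{itemize}
\item An \(\omega\)-category is the same as a complete category enriched in \((\Cat_\omega,\times)\). The functor \((\cC,x,y)\mapsto\cC(x,y)\) has a left adjoint \(\Sigma\), the suspension. The objects of \(\Sigma\A\) are \(0\) and \(1\), with \((\Sigma\A)(0,1)=\A\), and we have \(\Di_k=\Sigma^k\Di_0\) and \(\partial\Di_k=\Sigma^k\emptyset\).
\item The \(n\)-categories are closed under colimits, and are generated under colimits by the \(\Di_k\) with \(k\leq n\).
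\item A collection of components of the spaces \(\cC_k\) that is closed under sources, targets, identities and compositions defines a subobject of \(\cC\), which we call a \emph{subcategory}. A functor factors through it, necessarily uniquely, if and only if it takes all cells into the collection.
\item A strict \(\omega\)-category whose only strictly invertible cells are identities is an \(\omega\)-category with discrete spaces of cells.
\end{itemize}
\end{parag}

\begin{parag}
The only \emph{hom-functor of order \(0\)} of a functor \(f\) is \(f\) itself. The hom-functors of order \(k+1\) are the functors \(v_{x,y}\colon\A(x,y)\to\B(vx,vy)\), where \(v\colon\A\to\B\) is a hom-functor of order \(k\).
\end{parag}

\begin{lemma}\label{lem:equiv}
A functor is an equivalence if and only if its hom-functors of all orders induce equivalences on spaces of objects.
\end{lemma}

\begin{proof}
A functor is an equivalence if and only if it induces equivalences on all spaces of cells. The fiber of \(\A_{k+1}\to\A_0\times\A_0\) over \((x,y)\) is \(\A(x,y)_k\), so the claim follows by induction on \(k\).
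\end{proof}

\begin{define}
A \emph{marking} \(M\) on an \(\omega\)-category \(\D\) is a union of components of \(\D_k\) for each \(k\geq1\), which contains the identities and is closed under the compositions \(\ast_i\), \(0\leq i<k\).
\end{define}

Thus invertible cells are marked, and marked cells are stable under whiskering by cells of lower dimension. Each \(\D(x,y)\) inherits a marking, still denoted by \(M\). We also speak of the \emph{marked objects} of \(\D(x,y)\), meaning the marked \(1\)-cells \(x\to y\), and similarly for iterated hom-categories.

We will need one computation of a pushout.

\begin{lemma}\label{lem:pushout}
Let \(s,t\) be inequivalent objects of an \(\omega\)-category \(\K\). Suppose that \(\K(s,s)\simeq\K(t,t)\simeq\Di_0\), that \(\K(x,s)\) is empty for \(x\not\simeq s\), and that \(\K(t,x)\) is empty for \(x\not\simeq t\). Given a functor \(\K(s,t)\to\B\), put \(\K'=\K\sqcup_{\Sigma\K(s,t)}\Sigma\B\). Then \(\K\to\K'\) is essentially surjective, it is an equivalence on all hom-categories other than that from \(s\) to \(t\), and \(\B\to\K'(s,t)\) is an equivalence.
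\end{lemma}

\begin{proof}
Choose a set \(O\ni s,t\) of representatives for the objects of \(\K\). An enriched category with object set \(O\) is a \(\Cat_\omega\)-valued presheaf \(N\) on the finite nonempty sequences in \(O\) which satisfies the Segal condition \(N(x_0,\dots,x_m)\simeq\prod_iN(x_{i-1},x_i)\). Passing to the completion preserves pushouts and hom-categories, and adds no new equivalence class of objects~\cite{GHa}. We may therefore compute the pushout with fixed object set, after adding isolated objects to the two suspensions.

The objectwise pushout of presheaves has value \(\B\) on the sequences \((s,\dots,s,t,\dots,t)\) in which both letters occur, and agrees with \(\K\) on all the others. It satisfies the Segal condition, because for any other sequence in which \(s\) is immediately followed by \(t\) both sides of that condition are empty. Hence it is the required pushout.
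\end{proof}

\subsection{Cones and slices}

Let \(\Sigma\A\vee\Di_1\) be obtained by attaching an arrow \(1\to2\) to the object \(1\) of \(\Sigma\A\). Its hom-category from \(0\) to \(2\) is \(\A\), which gives the \emph{whiskering} functor \(\nabla\colon\Sigma\A\to\Sigma\A\vee\Di_1\).

\begin{thm}[Loubaton {\cite[\S2.3]{Lou}}]\label{thm:cone}
The Gray cone is a colimit preserving functor \(\A\mapsto(\A^\tri,\infty)\) from \(\omega\)-categories to pointed \(\omega\)-categories, equipped with a natural map \(\A\to\A^\tri\). The cone \(\Di_0^\tri\) is an arrow with target \(\infty\), and there is a pushout square
\[
\begin{tikzcd}
\Sigma\A\ar[r,"\nabla"]\ar[d]&\Sigma\A\vee\Di_1\ar[d]\\
\Sigma(\A^\tri)\ar[r]&(\Sigma\A)^\tri,
\end{tikzcd}
\]
natural in \(\A\), whose right vertical map is given by \(\Sigma\A\to(\Sigma\A)^\tri\) and by the arrow \(\{1\}^\tri\).
\end{thm}

In the notation of~\cite{Lou} we have \(\A^\tri=(\A^{co}\star1)^{co}\). The square is the formula given there for the cone on a suspension, rewritten by means of the duality \((\A\star1)^\circ\simeq1\overset{co}{\star}\A^\circ\). We have chosen the variance that agrees with~\cite{GHL}. The other variances, and the statements for colimits, follow by duality.

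\begin{parag}
The \emph{lax slice} \((\cC,c)\mapsto\cC_{/c}\) is the right adjoint of the cone. Restriction along \(\A\to\A^\tri\) gives a natural projection \(p\colon\cC_{/c}\to\cC\). The objects of \(\cC_{/c}\) are the pairs \((x,\alpha\colon x\to c)\), and the slice is naturally pointed by \(1_c=(c,1_c)\). We write \(f_*\colon\cC_{/c}\to\D_{/fc}\) for the functor induced by \(f\colon\cC\to\D\). For a functor \(u\colon\A\to\B\) and an object \(b\) of \(\B\), we put
\[
u\da b=\A\times_\B\B_{/b},
\]
and again write \(p\) for the projection to \(\A\).
\end{parag}

\begin{prop}\label{prop:hom}
For objects \((x,\alpha)\) and \((y,\beta)\) of \(\cC_{/c}\) there is a pullback square
\begin{equation}\label{eq:hom}
\begin{tikzcd}
\cC_{/c}\bigl((x,\alpha),(y,\beta)\bigr)\ar[r]\ar[d,"p"']&\cC(x,c)_{/\alpha}\ar[d,"p"]\\
\cC(x,y)\ar[r,"\beta\circ-"]&\cC(x,c),
\end{tikzcd}
\end{equation}
natural in \((\cC,c,\alpha,\beta)\). Consequently, the hom-category of \(u\da b\) from \((x,\alpha)\) to \((y,\beta)\) is \(v\da\alpha\), where \(v=\beta\circ u(-)\colon\A(x,y)\to\B(ux,b)\).
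\end{prop}

\begin{proof}
A functor from \(\K\) to the upper left corner is an extension to \((\Sigma\K)^\tri\) of the functor \((\Sigma\emptyset)^\tri\to\cC\) given by \(\alpha\) and \(\beta\). Apply Theorem~\ref{thm:cone} to the map \(\emptyset\to\K\). Extensions from \(\Sigma\emptyset\vee\Di_1\) to \(\Sigma\K\vee\Di_1\) are functors \(\K\to\cC(x,y)\). Extensions from \(\Sigma\emptyset\) to \(\Sigma\K\) are functors \(\K\to\cC(x,c)\). Extensions from \(\Sigma(\emptyset^\tri)\) to \(\Sigma(\K^\tri)\) are functors \(\K\to\cC(x,c)_{/\alpha}\). This gives the square, and the last claim follows by base change.
\end{proof}

\begin{parag}
By iteration, all iterated hom-categories of \(u\da b\) have the form \(v\da\alpha\). A \(k\)-cell \(w\) of \(u\da b\) is an object of one of these, so it is a pair consisting of a \(k\)-cell \(pw\) of \(\A\) and a \((k+1)\)-cell \(\tau w\) of \(\B\). We call \(\tau w\) the \emph{principal cell} of \(w\). For instance \(\tau(x,\alpha)=\alpha\), and a \(1\)-cell \((x,\alpha)\to(y,\beta)\) over \(f\) has a principal cell \(\beta\circ uf\to\alpha\). The top map of~\eqref{eq:hom} preserves principal cells by definition, and \(\tau(f_*w)=f(\tau w)\).

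If a \(k\)-cell of \(\cC_{/c}\) is viewed as a functor \(\Di_k^\tri\to\cC\), its principal cell is the restriction along a map \(\pi_k\colon\Di_{k+1}\to\Di_k^\tri\). Here \(\pi_0\) is the identity and \(\pi_{k+1}\) is \(\Sigma\pi_k\) followed by \(\Sigma(\Di_k^\tri)\to(\Sigma\Di_k)^\tri\).
\end{parag}

\begin{lemma}\label{lem:marking}
If \(M\) is a marking on \(\cC\), the cells \(w\) of positive dimension with \(\tau w\in M\) form a marking on \(\cC_{/c}\).
\end{lemma}

\begin{proof}
For \(j\colon\A\to\B\), let \(j^+\) denote the map \(\B\sqcup_\A\A^\tri\to\B^\tri\). By Theorem~\ref{thm:cone}, the map \((\Sigma j)^+\) is
\[
(\Sigma\B\vee\Di_1)\sqcup_{\Sigma\B}\Sigma(\B\sqcup_\A\A^\tri)\longrightarrow(\Sigma\B\vee\Di_1)\sqcup_{\Sigma\B}\Sigma(\B^\tri),
\]
a cobase change of \(\Sigma(j^+)\). Now \((\emptyset\to\Di_0)^+\) is \(\partial\Di_1\to\Di_1\). By induction, \((\partial\Di_k\to\Di_k)^+\) attaches a single \((k+1)\)-cell, namely \(\pi_k\). A second induction, using~\ref{par:basic}, shows that the cone on a \((k-1)\)-category is a \(k\)-category.

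The principal cell of an identity \(k\)-cell is the image of a \((k+1)\)-cell of the \(k\)-category \(\Di_{k-1}^\tri\). It is therefore invertible, and so marked.

Next let \(w,w'\) be \(i\)-composable \(k\)-cells with marked principal cells. They define a functor \(T^\tri\to\cC\), where \(T=\Di_k\sqcup_{\Di_i}\Di_k\). Put \(T'=\partial\Di_k\sqcup_{\Di_i}\partial\Di_k\). Then \(T^\tri\) is obtained from the \(k\)-category \(T\sqcup_{T'}(T')^\tri\) by attaching two \((k+1)\)-cells, which are sent to \(\tau w\) and \(\tau w'\). Hence \(T^\tri\to\cC\) factors through the sub-\((k+1)\)-category formed by all cells of dimension \(\leq k\) and the marked \((k+1)\)-cells. As \(\tau(w\ast_iw')\) is the image of a \((k+1)\)-cell of \(T^\tri\), it is marked.
\end{proof}

\begin{parag}\label{par:marked-slice}
The \emph{marked slice} \(\cC^M_{/c}\) consists of the cells \(w\) of \(\cC_{/c}\) such that \(w\) and all its iterated sources and targets have marked principal cells. It is a subcategory by Lemma~\ref{lem:marking}. Its objects are the marked \(1\)-cells with target \(c\). For two such objects, \eqref{eq:hom} restricts to an equivalence
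\begin{equation}\label{eq:marked-hom}
\cC^M_{/c}\bigl((x,\alpha),(y,\beta)\bigr)\simeq\cC(x,y)\times_{\cC(x,c)}\cC(x,c)^M_{/\alpha},
\end{equation}
since the two sides have the same cells.
\end{parag}

\subsection{Limits}\label{sec:def-limits}

\begin{define}
Let \(u\colon\cC\to\B\) be a functor. An object \((\ell,\lambda)\) of \(u\da b\) is \emph{universal} if
\[
\lambda_x=\lambda\circ u(-)\colon\cC(x,\ell)\to\B(ux,b)
\]
is an equivalence for every object \(x\) of \(\cC\).
\end{define}

\begin{parag}
The usual notions of limit of a diagram \(F\colon\J\to\cC\) are instances of this definition.
\begin{itemize}
\item Given a marking \(E\) on \(\J\), let \(\B\) be the \(\omega\)-category of functors \(\J\to\cC\) and \(E\)-lax transformations, let \(u\) be the constant diagram functor and let \(b=F\). We get the partially lax limits of~\cite{Lou}, and for strict \(2\)-categories the \(E\)-bilimits of~\cite{DDS,GHL}.
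\item Given a weight \(W\) on \(\J\) with values in \(\omega\)-categories, let \(\B\) be the \(\omega\)-category of weights with its \(1\)-cells reversed, let \(ux=\cC(x,F-)\) and let \(b=W\). We get the weighted limits of enriched category theory~\cite{Heine}.
\end{itemize}
In either case \(\B(ux,b)\) is the \(\omega\)-category of cones with vertex \(x\). We call \(\CF=u\da b\) the \emph{\(\omega\)-category of cones}, and its universal objects the \emph{limit cones}. For strict \(2\)-categories, Proposition~\ref{prop:hom} gives back the hom-categories of the \(2\)-category of cones of~\cite{GHL}. Our arguments use nothing about \(u\) and \(b\).
\end{parag}

\subsection{Fibrations}

\begin{define}
Let \(q\colon\X\to\D\) be a functor. A \(1\)-cell \(\beta\colon y\to z\) of \(\X\) is \emph{cartesian} if
\[
\X(x,y)\to\D(qx,qy)\times_{\D(qx,qz)}\X(x,z)
\]
is an equivalence for all \(x\). For \(k\geq2\), a \(k\)-cell is cartesian if it is cartesian as a \((k-1)\)-cell for the relevant functor \(q_{x,y}\). We call \(q\) a \emph{fibration} if every cell of positive dimension of \(\D\) has a cartesian lift with any prescribed lift of its target, and the cartesian cells form a marking. This marking is denoted by \(M_\car\).
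\end{define}

This extends Buckley's definition~\cite{Buckley}. The variance is the one called anticartesian in~\cite{GHfib}. The hom-functors of a fibration are fibrations.

\begin{parag}\label{par:cartesian}
The following properties hold for any functor \(q\). Passing to hom-functors reduces them to \(1\)-cells. There (b) and (d) follow by pasting pullback squares, while (a) and (c) follow as for \((\infty,1)\)-categories~\cite[\S2.4.1]{HTT}.
\begin{itemize}
\item[(a)] Invertible cells are cartesian, and a cartesian cell with invertible image is invertible.
\item[(b)] If \(\beta\) and \(\beta\circ f\) are cartesian \(1\)-cells, so is \(f\).
\item[(c)] The space of cartesian lifts of a cell, with prescribed target, is empty or contractible.
\item[(d)] If \(q'\colon\X'\to\D'\) is a base change of \(q\), a cell of \(\X'\) whose image in \(\X\) is \(q\)-cartesian is \(q'\)-cartesian.
\end{itemize}
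\end{parag}

\section{Local finality}\label{sec:local}

Throughout this section \((\D,M)\) is a marked \(\omega\)-category and \(c\) is an object of \(\D\).

\subsection{Flags and their fillers}

\begin{define}
A \emph{flag of length \(k\geq0\) at \(c\)} is a sequence
\[
\phi=\bigl((a_0,t_0),\dots,(a_k,t_k)\bigr)
\]
in which \(a_0\) is an object, \(t_0=c\), and, for \(1\leq i\leq k\), both \(a_i\) and \(t_i\) are \(i\)-cells \(a_{i-1}\to t_{i-1}\), with \(t_i\) marked. We write
\[
\D\langle\phi\rangle=\D(a_0,t_0)(a_1,t_1)\cdots(a_k,t_k)
\]
for the iterated hom-category, whose objects are the \((k+1)\)-cells \(a_k\to t_k\). A \emph{filler} of \(\phi\) is a marked object of \(\D\langle\phi\rangle\), and \(S(\phi)\subseteq\D\langle\phi\rangle_0\) is the space of fillers.

We say that \(c\) is \emph{locally \(M\)-final} if \(S(\phi)\) is nonempty and connected for every flag \(\phi\) at \(c\).
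\end{define}

\begin{parag}\label{par:extend}
An object \(a\) of \(\D\langle\phi\rangle\) and a filler \(t\) extend \(\phi\) to a flag \((\phi,(a,t))\). Likewise, a flag in \(\D(x,c)\) at a marked object \(\alpha\) becomes a flag at \(c\) if we put \((x,c)\) in front of it. So if \(c\) is locally \(M\)-final, every marked \(\alpha\colon x\to c\) is locally \(M\)-final in \(\D(x,c)\).
\end{parag}

\begin{lemma}\label{lem:contractible}
Let \(c\) be locally \(M\)-final and let \(\phi\) be a flag at \(c\). Then every marked \(1\)-cell of \(\D\langle\phi\rangle\) between two fillers is invertible, and \(S(\phi)\) is contractible.
\end{lemma}

\begin{proof}
The space of paths between two fillers \(t,t'\) is the space of invertible cells \(t\to t'\). It is nonempty, and it is a union of components of the connected space \(S(\phi,(t,t'))\). The two spaces therefore coincide, which is the first claim. In particular the loop space of \(S(\phi)\) at \(t\) is \(S(\phi,(t,t))\). By induction on \(m\), it follows that \(\pi_mS(\phi)\) is trivial for all \(\phi\).
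\end{proof}

\begin{lemma}\label{lem:finite}
If \(\D\) is an \(n\)-category with \(n\) finite and every flag at \(c\) has a filler, then \(c\) is locally \(M\)-final.
\end{lemma}

\begin{proof}
Let \(t,t'\) be fillers of a flag \(\phi\) of length \(k\). Filling \((\phi,(t,t'))\) and \((\phi,(t',t))\) gives marked \((k+2)\)-cells \(m\colon t\to t'\) and \(m'\colon t'\to t\). If \(k+2>n\), then \(m\) is invertible and \(t\simeq t'\). For smaller \(k\) we use descending induction. Both \(m'\circ m\) and \(1_t\) fill the flag \((\phi,(t,t))\) of length \(k+1\), so they are equivalent. Similarly \(m\circ m'\simeq1_{t'}\), and again \(t\simeq t'\).
\end{proof}

\subsection{Contractions}

\begin{define}
A \emph{lax cocone} on a functor \(G\colon\D\to\E\) with vertex \(e\) is a lift \(\rho\colon\D\to\E_{/e}\) of \(G\). Its \emph{component} at a \(k\)-cell \(z\) is the \((k+1)\)-cell \(\rho_z=\tau(\rho(z))\). We write \(M_\rho\) for the class of cells \(z\) of positive dimension such that \(\rho_z\) is invertible, and we call \(\rho\) an \emph{\(M\)-lax} cocone if \(M\subseteq M_\rho\).
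\end{define}

The class \(M_\rho\) is a marking, by Lemma~\ref{lem:marking} applied to the invertible cells of \(\E\).

\begin{define}
Let \(H\colon\D\to\D_{/c}\) be a section of the projection such that \(H_c\) is invertible.
\begin{itemize}
\item We call \(H\) a \emph{contraction with center \(c\)} if \(H_{H_z}\) is invertible for every cell \(z\).
\item We call \(H\) an \emph{\(M\)-contraction with center \(c\)} if \(H_z\) is marked for every cell \(z\), and invertible for every marked cell \(z\).
\end{itemize}
\end{define}

These are the homotopy coherent forms of the definitions in~\cite{AM} and~\cite[\S2]{GHL}. An \(M\)-contraction is a contraction, and a contraction \(H\) is an \(M_H\)-contraction. For any contraction we have \(H_c\simeq1_c\), since the component at \(H_c\) is an invertible \(2\)-cell \(H_c\circ H_c\to H_c\).

\begin{thm}\label{thm:contraction}
The following statements are equivalent:
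\begin{itemize}
\item[(i)] \(c\) is locally \(M\)-final;
\item[(ii)] the projection \(\D^M_{/c}\to\D\) is an equivalence;
\item[(iii)] \(c\) is the center of an \(M\)-contraction.
\end{itemize}
When they hold, the space of \(M\)-contractions with center \(c\) is contractible.
\end{thm}

\begin{proof}
(i)\(\Rightarrow\)(ii). Consider the class of all base changes of projections \(\D^M_{/c}\to\D\), where \((\D,M,c)\) ranges over the triples satisfying (i). On spaces of objects, the fiber of such a projection over \(a\) is the space of fillers of the flag \((a,c)\), which is contractible by Lemma~\ref{lem:contractible}. By~\eqref{eq:marked-hom}, a hom-functor of order \(1\) of the projection is a base change of \(\D(x,c)^M_{/\alpha}\to\D(x,c)\) with \(\alpha\) marked. It belongs to the class by~\ref{par:extend}. Since hom-categories commute with pullbacks, the class is closed under taking hom-functors. By Lemma~\ref{lem:equiv}, it consists of equivalences.

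(i)\(\Rightarrow\)(iii). We first claim that, if \(w\) is a \(k\)-cell of \(\D^M_{/c}\) with \(k\geq1\) and \(pw\) marked, then \(\tau w\) is invertible. We use induction on \(k\), for all triples satisfying (i) at once. Let \((x,\alpha)\) and \((y,\beta)\) be the \(0\)-source and the \(0\)-target of \(w\). If \(k=1\), then \(\tau w\colon\beta\circ pw\to\alpha\) is a marked cell between fillers of \((x,c)\), and Lemma~\ref{lem:contractible} applies. If \(k\geq2\), then \eqref{eq:marked-hom} sends \(w\) to a \((k-1)\)-cell \(w'\) of \(\D(x,c)^M_{/\alpha}\) with \(\tau w'=\tau w\). The cell \(pw'=\beta\ast_0pw\) is marked and \(\alpha\) is locally \(M\)-final, so \(\tau w'\) is invertible by induction.

Now let \(H\) be a section of \(\D^M_{/c}\to\D\). Its components are marked. They are invertible at marked cells by the claim, and \(H_c\simeq1_c\) because both fill the flag \((c,c)\). So \(H\) is an \(M\)-contraction. Conversely, every \(M\)-contraction factors through \(\D^M_{/c}\). The space of \(M\)-contractions is thus the space of sections of an equivalence, and is contractible.

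(ii)\(\Rightarrow\)(i) and (iii)\(\Rightarrow\)(i). Call a property of triples \((\D,M,c)\) \emph{hereditary} if it implies, for every object \(a\), that the space of marked objects of \(\D(a,c)\) is nonempty and connected, and that \((\D(a,c),M,t)\) has the property for each marked object \(t\). By induction on the length of flags, a hereditary property implies (i). We check that (ii) and (iii) are hereditary.

Assume (ii). The space of marked \(1\)-cells \(a\to c\) is a fiber of the projection on spaces of objects, so it is contractible. For such a cell \(t\), the induced functor on hom-categories from \((a,t)\) to \(1_c\) is an equivalence. By~\eqref{eq:marked-hom}, this functor is \(\D(a,c)^M_{/t}\to\D(a,c)\).

Assume (iii), let \(H\) be an \(M\)-contraction, and identify \(H_c\) with \(1_c\). By~\eqref{eq:hom}, the functor \(H\) induces a section
\[
H'\colon\D(a,c)\to\D_{/c}\bigl((a,H_a),1_c\bigr)\simeq\D(a,c)_{/H_a}
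\]
whose components are those of \(H\). The object \(H_a\) is marked. For every marked object \(t\), the component \(H'_t\colon t\to H_a\) is invertible. Taking \(t=H_a\) shows that \(H'\) is an \(M\)-contraction with center \(H_a\). Any other marked \(t\) is equivalent to \(H_a\), and so is also the center of an \(M\)-contraction.
\end{proof}

\section{Slice fibrations}\label{sec:slice}

We first identify the cartesian cells of \(u\da b\). We then compute the fillers of its flags, and use the result to characterize representable fibrations and final objects.

\subsection{Cartesian cells in slice fibrations}

That lax slices are fibrations is known: see~\cite[\S3.1]{GHL} for strict \(2\)-categories and~\cite{Lou,GHfib} in general. We derive the precise form we need from Theorem~\ref{thm:cone}.

\begin{lemma}\label{lem:cartesian}
A \(1\)-cell \(\beta\) of \(\cC_{/c}\) whose principal cell is invertible is \(p\)-cartesian.
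\end{lemma}

\begin{proof}
Fix an \(\omega\)-category \(\A\). Put \(T=\Sigma\A\vee\Di_1\), with objects \(0,1,2\), and let \(U=\Sigma\A\sqcup_{\{2\}}\Di_1\) be obtained by identifying the last objects of \(\Sigma\A\) and \(\Di_1\). The whiskering \(\nabla\) and the inclusion of \(\Di_1\) give a functor \(U\to T\). By the universal property of \(\Sigma\), the cell \(\beta\) is cartesian if and only if, for all \(\A\), every lifting problem of \(U\to T\) against \(p\) which sends \(\Di_1\) to \(\beta\) has a contractible space of solutions. By adjunction, these solutions are the extensions of a functor to \(\cC\) along
\[
j\colon T\sqcup_UU^\tri\to T^\tri .
\]

By Theorem~\ref{thm:cone}, the cone \(\Di_1^\tri\) is obtained from \([2]=(1\to2\to\infty)\) by gluing \(\Di_2\) along its source to the long edge. Collapsing this \(2\)-cell gives a retraction \(\Di_1^\tri\to[2]\). As \(\tau\beta\) is invertible, the functor \(\Di_1^\tri\to\cC\) factors through the retraction. It therefore suffices to prove that the map \(j'\colon P\to Q\), obtained from \(j\) by applying \(-\sqcup_{\Di_1^\tri}[2]\), is an equivalence.

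The map \(j'\) is a map under \(\K=T\sqcup_{\Di_1}[2]=\Sigma\A\vee\Di_1\vee\Di_1\). Since the cone preserves pushouts, we have
\[
P=T\sqcup_U\bigl((\Sigma\A)^\tri\sqcup_{\{2\}^\tri}[2]\bigr),\qquad
Q=(\Sigma\A)^\tri\sqcup_{\{1\}^\tri}[2],
\]
where \(\{2\}^\tri\) is the last edge of \([2]\) and \(\{1\}^\tri\) is the long edge. Substituting the pushout of Theorem~\ref{thm:cone} for \((\Sigma\A)^\tri\), we find that each of \(P\) and \(Q\) is of the form \(\K\sqcup_{\Sigma\A}\Sigma(\A^\tri)\), glued along an equivalence \(\A\simeq\K(0,\infty)\). By Lemma~\ref{lem:pushout}, the functor \(j'\) is essentially surjective, and it is an equivalence on all hom-categories except possibly that from \(0\) to \(\infty\).

The same lemma, applied also to \((\Sigma\A)^\tri\), shows that the canonical functors \(f\colon(\Sigma\A)^\tri\to P\) and \(g\colon(\Sigma\A)^\tri\to Q\) are equivalences on hom-categories from \(0\) to \(\infty\). Here \(g\) is induced by the inclusion \(\Sigma\A\to T\), and \(j'f\) is induced by \(\nabla\). The functor \(r\colon T\to\Sigma\A\) which collapses \(\Di_1\) is a retraction of both the inclusion and \(\nabla\). Moreover \(r^\tri\) inverts the \(2\)-cell of \(\Di_1^\tri\), so it induces \(\bar r\colon Q\to(\Sigma\A)^\tri\) with \(\bar rg\simeq\mathrm{id}\simeq\bar rj'f\). By two-out-of-three, first \(\bar r\) and then \(j'\) is an equivalence on the remaining hom-category.
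\end{proof}

\begin{prop}\label{prop:cartesian}
For every functor \(u\colon\A\to\B\), the projection \(p\colon u\da b\to\A\) is a fibration. A cell of positive dimension is cartesian if and only if its principal cell is invertible.
\end{prop}

\begin{proof}
A \(1\)-cell with invertible principal cell is cartesian by Lemma~\ref{lem:cartesian} and~\ref{par:cartesian}(d). Every \(f\colon x\to y\) has a lift of this kind with prescribed target \((y,\beta)\), namely \((f,1)\colon(x,\beta\circ uf)\to(y,\beta)\). By~\ref{par:cartesian}(c), all cartesian \(1\)-cells are of this kind. The same conclusions hold for higher cells, since by Proposition~\ref{prop:hom} the hom-functors of \(p\) are projections of the same form. The cartesian cells form a marking by Lemma~\ref{lem:marking}.
\end{proof}

\subsection{Representable fibrations}

\begin{prop}\label{prop:dictionary}
Let \(u\colon\cC\to\B\) be a functor and \((\ell,\lambda)\) an object of \(\X=u\da b\), marked by \(M_\car\). For each \(k\geq0\), the following two collections of spaces agree up to equivalence:
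\begin{itemize}
\item the spaces \(S(\phi)\), where \(\phi\) is a flag of length \(k\) at \((\ell,\lambda)\);
\item the fibers of the maps \(\A'_0\to\B'_0\), where \(v\colon\A'\to\B'\) is a hom-functor of order \(k\) of one of the functors \(\lambda_x\colon\cC(x,\ell)\to\B(ux,b)\).
\end{itemize}
In particular, \((\ell,\lambda)\) is universal if and only if it is locally \(M_\car\)-final.
\end{prop}

\begin{proof}
We show by induction on \(k\) that the \(\omega\)-categories \(\X\langle\phi\rangle\) are exactly the \(v\da\beta\), with \(v\) as in the statement and \(\beta\) an object of \(\B'\), up to equivalences that match the cells with invertible principal cell. For \(k=0\), Proposition~\ref{prop:hom} gives \(\X((x,\alpha),(\ell,\lambda))\simeq\lambda_x\da\alpha\).

Suppose that \(\X\langle\phi\rangle\simeq v\da\beta\). By Proposition~\ref{prop:cartesian}, to extend \(\phi\) is to choose objects \(a=(f,\mu\colon vf\to\beta)\) and \(t=(g,\sigma\colon vg\to\beta)\) with \(\sigma\) invertible. Composition with \(\sigma\) is an equivalence \(\B'(vf,vg)\to\B'(vf,\beta)\), so Proposition~\ref{prop:hom} gives
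\[
\X\langle\phi,(a,t)\rangle\simeq\bigl(\sigma\circ v(-)\bigr)\da\mu\simeq v_{f,g}\da(\sigma^{-1}\circ\mu).
\]
Conversely, every \(v_{f,g}\da\mu\) arises in this way: take \(\beta=vg\) and \(\sigma=1\). This completes the induction.

The fillers of \(\phi\) are thus the objects \((g,\sigma)\) of \(v\da\beta\) with \(\sigma\) invertible. By completeness, they form the fiber of \(\A'_0\to\B'_0\) over \(\beta\). The last assertion follows from Lemmas~\ref{lem:equiv} and~\ref{lem:contractible}.
\end{proof}

\begin{cor}\label{cor:identity}
The object \(1_c\) of \(\cC_{/c}\) is locally \(M_\car\)-final.
\end{cor}

\begin{proof}
It is universal for the identity functor of \(\cC\).
\end{proof}

For a fibration \(q\colon\X\to\D\) and an object \(\xi\) of \(\X\), write \(\X^\car_{/\xi}\) for the marked slice with respect to \(M_\car\). When \(\X=\CF\), it plays the role of the modified category of cones of~\cite[\S3.3]{GHL}. The first part of the next statement extends the biequivalence proved there. It is a sliced form of a known characterization of fibrations~\cite{AHM,GHfib}.

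\begin{prop}\label{prop:lifting}
Let \(q\colon\X\to\D\) be a fibration and \(\xi\) an object of \(\X\).
\begin{enumerate}
\item The functor \(q_*\colon\X^\car_{/\xi}\to\D_{/q\xi}\) is an equivalence.
\item If \(w\) is a cell of positive dimension of \(\X^\car_{/\xi}\) and \(q(\tau w)\) is invertible, then \(pw\) is \(q\)-cartesian.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On spaces of objects, the fibers of \(q_*\) are spaces of cartesian lifts with target \(\xi\), so they are contractible. Let \(\alpha\colon x\to\xi\) and \(\beta\colon y\to\xi\) be cartesian. The corresponding hom-functor of \(q_*\) is
\[
\X(x,y)\times_{\X(x,\xi)}\X(x,\xi)^\car_{/\alpha}\longrightarrow
\D(qx,qy)\times_{\D(qx,q\xi)}\D(qx,q\xi)_{/q\alpha}.
\]
Since \(\beta\) is cartesian, the source is \(\D(qx,qy)\times_{\D(qx,q\xi)}\X(x,\xi)^\car_{/\alpha}\). So this hom-functor is a base change of the functor in~(1) for the fibration \(q_{x,\xi}\) and the object \(\alpha\). The class of all base changes of functors as in~(1) is therefore closed under taking hom-functors, and Lemma~\ref{lem:equiv} applies.

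(2) The cell \(\tau w\) is invertible by~\ref{par:cartesian}(a). We use induction on the dimension \(k\) of \(w\), for all fibrations at once. Let \((x,\alpha)\) and \((y,\beta)\) be the \(0\)-source and the \(0\)-target of \(w\). If \(k=1\), then \(\beta\circ pw\simeq\alpha\), so \(pw\) is cartesian by~\ref{par:cartesian}(b). If \(k\geq2\), the inductive hypothesis, applied to the image of \(w\) in \(\X(x,\xi)^\car_{/\alpha}\), shows that \(\beta\ast_0pw\) is \(q_{x,\xi}\)-cartesian. Composition with \(\beta\) exhibits \(q_{x,y}\) as a base change of \(q_{x,\xi}\), so \(pw\) is cartesian by~\ref{par:cartesian}(d).
\end{proof}

\begin{cor}
Let \(q\colon\X\to\D\) be a fibration. An object \(\xi\) is locally \(M_\car\)-final if and only if there is an equivalence \(\X\simeq\D_{/q\xi}\) over \(\D\) that takes \(\xi\) to \(1_{q\xi}\).
\end{cor}

\begin{proof}
If \(\xi\) is locally \(M_\car\)-final, both functors in \(\X\leftarrow\X^\car_{/\xi}\to\D_{/q\xi}\) are pointed equivalences over \(\D\), by Theorem~\ref{thm:contraction} and Proposition~\ref{prop:lifting}. The converse is Corollary~\ref{cor:identity}.
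\end{proof}

\subsection{Final objects}

Let \((\D,M)\) again be an arbitrary marked \(\omega\)-category.

\begin{define}
The inclusion \(\{c\}\to(\D,M)\) is \emph{final} if, for every functor \(G\colon\D\to\E\) and every object \(e\) of \(\E\), the map \(\rho\mapsto\rho_c\) is an equivalence from the space of \(M\)-lax cocones on \(G\) with vertex \(e\) to \(\E(Gc,e)_0\).

The \emph{saturation} \(\overline M\) of \(M\) is the intersection of the markings \(M_\rho\), where \(\rho\) ranges over the \(M\)-lax cocones on all functors with source \(\D\). We say that \(M\) is \emph{saturated} if \(\overline M=M\).
\end{define}

By construction \(M\) and \(\overline M\) have the same lax cocones, and hence the same final objects. Every marking of the form \(M_\rho\) is saturated.

\begin{prop}\label{prop:sections}
Let \(c\) be locally \(M\)-final and let \(q\colon\X\to\D\) be a fibration. Then evaluation at \(c\) is an equivalence from the space of sections of \(q\) that take marked cells to cartesian cells to the space of objects over \(c\). In particular, \(\{c\}\to(\D,M)\) is final.
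\end{prop}

\begin{proof}
Fix an object \(\xi\) over \(c\). We work with the square of pointed \(\omega\)-categories
\[
\begin{tikzcd}
(\X_{/\xi},1_\xi)\ar[r,"p"]\ar[d,"q_*"']&(\X,\xi)\ar[d,"q"]\\
(\D_{/c},1_c)\ar[r,"p"]&(\D,c).
\end{tikzcd}
\]
Choose an \(M\)-contraction \(H\) and an identification \(H_c\simeq1_c\), so that \(H\) is a pointed section of the bottom map. Let \(\Gamma\) be the space of pointed sections of \(q\), and let \(L\) be the space of pointed lifts of \(H\) along \(q_*\). There are maps
\[
\Gamma\to L,\quad s\mapsto s_*H,\qquad\text{and}\qquad L\to\Gamma,\quad K\mapsto pK.
\]
By naturality of \(p\), their composite is precomposition with \(pH\). This is an endomorphism of the terminal pointed \(\omega\)-category over \((\D,c)\), so the composite is homotopic to the identity.

Let \(\Gamma'\subseteq\Gamma\) consist of the sections that take marked cells to cartesian cells, and let \(L'\subseteq L\) consist of the lifts that factor through \(\X^\car_{/\xi}\). If \(s\in\Gamma'\), the components \(s(H_z)\) of \(s_*H\) are cartesian, so \(s_*H\in L'\). If \(K\in L'\) and \(z\) is marked, then \(q(K_z)\simeq H_z\) is invertible, so \(pK(z)\) is cartesian by Proposition~\ref{prop:lifting}(2). Thus \(\Gamma'\) is a retract of \(L'\), which is contractible by Proposition~\ref{prop:lifting}(1). As \(\Gamma'\) is the fiber of the evaluation map over \(\xi\), the first claim follows.

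For the second, take \(\X=G\da e\). By Proposition~\ref{prop:cartesian}, the sections in question are the \(M\)-lax cocones on \(G\) with vertex \(e\).
\end{proof}

\begin{thm}\label{thm:final}
For an object \(c\) of any marked \(\omega\)-category \((\D,M)\), the following statements are equivalent:
\begin{itemize}
\item[(i)] the inclusion \(\{c\}\to(\D,M)\) is final;
\item[(ii)] \(c\) is locally \(\overline M\)-final;
\item[(iii)] \(c\) is the center of an \(\overline M\)-contraction.
\end{itemize}
When they hold, the contraction \(H\) in {\rm(iii)} satisfies \(M_H=\overline M\).
\end{thm}

\begin{proof}
Statements (ii) and (iii) are equivalent by Theorem~\ref{thm:contraction}, and they imply (i) by Proposition~\ref{prop:sections}.

Assume (i). Applied to the identity of \(\D\), it gives an \(M\)-lax cocone \(H\colon\D\to\D_{/c}\) with \(H_c\simeq1_c\). We show that \(H\) is a contraction. Put \(\Y=\D_{/c}\) and \(y=H(c)\). By Corollary~\ref{cor:identity} and Theorem~\ref{thm:contraction}, there is an \(M_\car\)-contraction \(K\colon\Y\to\Y_{/y}\). Both
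\[
K\circ H\quad\text{and}\quad H_*\circ H\colon\ \D\to\Y_{/y}
\]
are lax cocones on the functor \(H\), and their components at a cell \(z\) are \(K_{H(z)}\) and \(H(H_z)\). If \(z\) is marked, then \(H_z\) is invertible, that is, \(H(z)\) is cartesian, and so both components are invertible. At \(c\), both components are equivalent to \(1_y\). By (i), these two \(M\)-lax cocones are equivalent. Hence \(H(H_z)\simeq K_{H(z)}\) is cartesian for \emph{every} cell \(z\). By Proposition~\ref{prop:cartesian}, this says that \(H_{H_z}\) is invertible.

Thus \(H\) is an \(M_H\)-contraction, and it remains to prove that \(M_H=\overline M\). We have \(\overline M\subseteq M_H\) because \(H\) is \(M\)-lax. Conversely, let \(\rho\) be an \(M\)-lax cocone. By Theorem~\ref{thm:contraction} and Proposition~\ref{prop:sections}, the inclusion \(\{c\}\to(\D,M_H)\) is final. So there is an \(M_H\)-lax cocone \(\rho'\), on the same functor and with the same vertex, such that \(\rho'_c\simeq\rho_c\). It is \(M\)-lax, so \(\rho'\simeq\rho\) by (i). Therefore \(M_H\subseteq M_\rho\).
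\end{proof}

\begin{rem}
The corresponding statement for strict \(2\)-categories in~\cite[Proposition~2.2.11]{GHL} assumes that every object has a marked edge to \(c\). Without this assumption, passing to the saturation is unavoidable. Let \(\D\) be the category generated by \(g\colon c\to d\) and \(r\colon d\to c\) with \(rg=1_c\), and mark \(g\), \(gr\) and the identities. Then \(r\in\overline M\), by Proposition~\ref{prop:cartesian} and~\ref{par:cartesian}(b). Since \(c\) is terminal, it is locally \(\overline M\)-final, so its inclusion is final. Yet there is no marked edge \(d\to c\).
\end{rem}

The theorem also classifies the contractions of an unmarked \(\omega\)-category.

\begin{cor}\label{cor:classification}
The space of contractions of \(\D\) with center \(c\) is discrete. The map \(H\mapsto M_H\) identifies it with the set of saturated markings \(M\) such that \(\{c\}\to(\D,M)\) is final.
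\end{cor}

\begin{proof}
The map is well defined and surjective by Theorem~\ref{thm:final}. Its fiber over \(M\) is a nonempty union of components of the space of \(M\)-contractions, which is contractible by Theorem~\ref{thm:contraction}.
\end{proof}

\section{Limits and final cones}\label{sec:limits}

\subsection{The main theorem}

\begin{parag}\label{par:dimension}
Fix a marked or weighted diagram \(F\) in an \(\omega\)-category \(\cC\), and let \(\CF=u\da b\) be as in~\S\ref{sec:def-limits}. We mark \(\CF\) by the cartesian cells of its projection to \(\cC\). Following~\cite{GHL}, we call an \(M_\car\)-contraction of \(\CF\) a \emph{limiting contraction}.

If \(\cC\) is an \(n\)-category, with \(1\leq n<\omega\), the cones with a fixed vertex form an \((n-1)\)-category \(\B(ux,b)\). The principal cell of a \(k\)-cell of \(\CF\) is a \(k\)-cell of one of these. So all cells of \(\CF\) of dimension \(\geq n\) are cartesian, and \(\CF\) is an \(n\)-category by~\ref{par:cartesian}(a).
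\end{parag}

\begin{thm}\label{thm:main}
For a cone \(\xi=(\ell,\lambda)\) over \(F\), the following statements are equivalent:
\begin{enumerate}
\item \(\xi\) is a limit cone;
\item every flag at \(\xi\) has a cartesian filler, unique up to equivalence;
\item the projection \((\CF)^\car_{/\xi}\to\CF\) is an equivalence;
\item \(\xi\) is the center of a limiting contraction;
\item the inclusion \(\{\xi\}\to(\CF,M_\car)\) is final.
\end{enumerate}
When they hold, the space of limiting contractions with center \(\xi\) is contractible. If \(\cC\) is an \(n\)-category with \(n\) finite, they are also equivalent to:
\begin{enumerate}
\item[(6)] every flag at \(\xi\) has a cartesian filler.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1) and (2) are equivalent by Proposition~\ref{prop:dictionary}. Theorem~\ref{thm:contraction} gives the equivalence of (2), (3) and (4), and the contractibility. The projection \(\rho\colon u\da b\to\B_{/b}\) is a lax cocone on \(up\), and \(M_\rho=M_\car\) by Proposition~\ref{prop:cartesian}. Hence \(M_\car\) is saturated, and (2) is equivalent to (5) by Theorem~\ref{thm:final}. Finally, (2) is equivalent to (6) by Lemma~\ref{lem:finite} and~\ref{par:dimension}.
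\end{proof}

In finite dimension, the conditions on long flags can be collected into ordinary terminality.

\begin{cor}\label{cor:finite}
Let \(\cC\) be an \(n\)-category, with \(2\leq n<\omega\). A cone \(\xi\) is a limit if and only if every flag at \(\xi\) of length \(\leq n-2\) has a filler, and the fillers of each flag \(\phi\) of length \(n-2\) are terminal objects of the \(1\)-category \(\CF\langle\phi\rangle\).
\end{cor}

\begin{proof}
Let \(\phi\) have length \(n-2\). By~\ref{par:dimension}, all cells of positive dimension of \(\Y=\CF\langle\phi\rangle\) are marked, so \(S(\phi,(a,t))\) is the mapping space \(\Y(a,t)\). If \(\xi\) is a limit, fillers exist and these spaces are contractible, by Theorem~\ref{thm:main} and Lemma~\ref{lem:contractible}. Conversely, if these spaces are contractible, every flag of length \(\geq n-1\) has a filler. Together with the assumption on shorter flags, this gives (6).
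\end{proof}

\begin{rem}
For \(n=2\), the condition is that every cone has a cartesian edge to \(\xi\), and that such edges are terminal in their hom-categories. For strict \(2\)-categories, this is equivalent to \(\xi\) being limiting bifinal, by~\cite[Remark~2.2.10 and Proposition~2.2.11]{GHL}. We thus recover the characterization of bilimits in~\cite[Theorem~4.10]{GHL}, whose three statements correspond to (1), (3) and (4) above.
\end{rem}

\subsection{Sharpness}

We will use that the category of cones over the empty diagram in \(\D\) is \(\D\) itself, with all cells cartesian, and that its limit cones are the objects \(c\) with \(\D(x,c)\simeq\Di_0\) for all \(x\).

\begin{example}[No length can be left out]
Fix \(k\geq0\) and let \(v\) be the inclusion \(\partial\Di_k\to\Di_k\). Let \(\cC\) have objects \(x,\ell,j,j'\), trivial endomorphisms, and
\[
\cC(x,\ell)=\partial\Di_k,\qquad\cC(x,j)=\Di_k,\qquad\cC(x,j')=\cC(\ell,j)=\cC(\ell,j')=\Di_0.
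\]
The other hom-categories are empty, and composition with \(\ell\to j\) is given by \(v\). Let \(\lambda\) be the cone \(j\leftarrow\ell\to j'\) over the discrete diagram \((j,j')\). Then \(\lambda_x=v\), so \(\lambda\) is not a product cone, while \(\lambda_z\) is an equivalence for \(z\neq x\). A hom-functor of \(v\) of order \(m\) is either an equivalence or the inclusion \(\partial\Di_{k-m}\to\Di_{k-m}\), so it is an equivalence on spaces of objects unless \(m=k\). By Proposition~\ref{prop:dictionary}, all flags at \((\ell,\lambda)\) of length other than \(k\) have contractible spaces of fillers.
\end{example}

\begin{example}[Existence of fillers is not enough for \(n=\omega\)]
Define a strict \(\omega\)-category \(\D\) with one object \(c\) as follows. For \(k\geq1\), a \(k\)-cell is a triple \((s,t,\varepsilon)\), where \(s,t\) are parallel \((k-1)\)-cells, \(\varepsilon\in\{0,1\}\), and \(\varepsilon=1\) if \(s\neq t\). The identities are the triples \((s,s,0)\). A composite has the source and target dictated by the axioms, and its last coordinate is the maximum of those of the factors. Only identities are strictly invertible, so \(\D\) is an \(\omega\)-category with discrete spaces of cells. Any two parallel cells are joined by a cell, so (6) holds at \(c\) for the empty diagram. But \(\D(c,c)\) has two inequivalent objects, so (1) fails.
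\end{example}

\begin{example}[The marking cannot be forgotten]
Let \(\X=(\Di_2)_{/1}\) and let \(\xi\) be the identity of the object \(1\). Then \(\X\) is the category of cones over the one-object diagram \(1\) in \(\Di_2\), and \(\xi\) is its limit cone. But \(\X\) is also the category of cones over the empty diagram in \(\X\), and for this diagram \(\xi\) is not a limit: if \(t\) is the target of the \(2\)-cell of \(\Di_2\), then \(\X((0,t),\xi)\simeq\Di_1\). Hence no property of the unmarked pair \((\CF,\xi)\) characterizes limits.
\end{example}

\begin{example}[Strict contractions do not suffice in dimension three]
Let \(P\) be the strict \(2\)-category whose underlying category is free on the graph \(a\rightleftarrows a'\), with exactly one \(2\)-cell from any \(1\)-cell to any parallel one. It is biequivalent to \(\Di_0\), and it has an involution exchanging \(a\) and \(a'\). Let \(\D\) be the strict \(3\)-category with objects \(x,c\) and
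\[
\D(x,x)=\{1,\sigma\},\qquad\D(x,c)=P,\qquad\D(c,c)=\Di_0,\qquad\D(c,x)=\emptyset,
\]
where \(\sigma^2=1\) and \(\sigma\) acts on \(P\) by the involution. Then \(c\) is a limit of the empty diagram. A strict contraction \(\gamma\) with center \(c\), as in~\cite{AM}, would include a \(2\)-cell \(\gamma_\sigma\colon\gamma_x\sigma\to\gamma_x\) satisfying
\[
\gamma_\sigma\ast_1(\gamma_\sigma\ast_0\sigma)=\gamma_{\sigma^2}=1_{\gamma_x}.
\]
This is impossible, because \(\gamma_\sigma\) joins distinct objects of \(P\) and so is a path of positive length. The homotopy coherent definition of contraction is therefore needed even for strict \(3\)-categories.
\end{example}

\begin{example}[Unmarked contractions are not unique in dimension three]
Let \(\K\) be the strict \(2\)-category of relations between the sets \(\emptyset\) and \(*\), ordered by inclusion. Thus \(\K(*,*)=\Di_1\), with the identity as terminal object, and the other hom-categories are \(\Di_0\). The object \(\emptyset\) is locally final when all cells are marked. The object \(*\) is locally final when we mark the identities, the \(1\)-cell \(\emptyset\to*\) and all \(2\)-cells. In either case, we mark \(\Sigma\K\) by the corresponding \(1\)-cell \(0\to1\) together with the marked cells of \(\K\). This makes the object \(1\) locally final. By Theorem~\ref{thm:contraction}, it is the center of two contractions whose components at \(0\) are inequivalent. So the uniqueness of unmarked contractions of strict \(2\)-categories, proved in~\cite[\S2.1]{GHL}, has to be replaced in higher dimensions by Corollary~\ref{cor:classification}.
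\end{example}

\end{document}
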